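\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\ib}{\bar{\iota}}
\newcommand{\dt}[2]{\fill (#1,#2) circle (3pt);}
\newcommand{\sq}{\draw (-.5,-.5) rectangle (.5,.5);
\draw (.5,.5)--(1,1) (-.5,.5)--(-1,1) (.5,-.5)--(1,-1) (-.5,-.5)--(-1,-1);}

\begin{document}

\title{The $AH+2$ subfactor from the fusion rules of $AH+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Grossman's theorem that the $AH+2$ subfactor, of index $\frac{9+\sqrt{17}}{2}$, exists. We show that the required Q-system is forced by the principal graphs of $AH+1$: its associativity comes down to two signs in a two-dimensional space of intertwiners. The argument needs no connections, gauge transformations or computer calculations. It also recovers the Q-system for $AH+1$ from the Asaeda-Haagerup subfactor.
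\end{abstract}

\section{Introduction}

The Asaeda-Haagerup subfactor $AH$ has index $\frac{5+\sqrt{17}}{2}$ \cite{AH}. Its principal graph has a reflection symmetry, which comes from an invertible bimodule $\alpha$ of order two. Let $\kappa$ be the fundamental bimodule. The classification of quadrilaterals in \cite{GI} led Izumi to conjecture that $1+\kb\alpha\kappa$ admits a Q-system. Asaeda and Grossman proved this in \cite{AG}, obtaining a subfactor $AH+1$ of index $\frac{7+\sqrt{17}}{2}$. One of the graphs of $AH+1$ again has a reflection symmetry, and they conjectured that the step could be repeated. Grossman confirmed this in \cite{G} (see also \cite{GS}). The result is the $AH+2$ subfactor, which has index $\frac{9+\sqrt{17}}{2}$ and is $3$-supertransitive and self-dual.

We know of two earlier proofs, both in \cite{G}. The first starts from $AH+1$. It computes the connection of that subfactor, finds a gauge transformation consisting of $53$ matrices, checked by computer, and then evaluates intertwiner diagrams by state sums. The second starts from the subfactor of index $5+\sqrt{17}$ constructed in \cite{GIS} and outer automorphisms of its even part. It then uses computer-generated tables of fusion bimodules and their products.

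Here we start from $AH+1$, as the first proof does, but we use only its pair of graphs. Put $\sigma=\kb\alpha\kappa$, and let $F$ be the rotation by a right angle on $\End(\sigma^2)$. The Q-system equations reduce to $F(J)=J$ for an explicit vector $J$ in an $F$-invariant plane. A multiplicity-one fusion rule produces an eigenvector of $F$ in this plane, so that $F$ is known there up to two signs. The rotational symmetry of a square excludes three of the four choices, and the remaining one gives $F(J)=J$. No result of \cite{G} is used.

The closest earlier argument is the recognition theorem of Grossman and Snyder \cite[Theorem 3.4]{GS}, which obtains a Q-system for $1+\xi$ from fusion rules when $\xi^2$ has three simple summands. In our case there are five. The form of the Q-system equations is that of \cite{GI}. The arguments with dotted squares and triangles are in the style of Morrison, Peters and Snyder \cite{MPS}, and the cubic identity they give is an instance of the triangular prism equations of \cite{LPRV}. Our use of multiplicity one is a coordinate-free version of the fact, familiar from Ocneanu's triple point obstruction, that a $1\times1$ block of a biunitary connection has modulus one. The guiding analogy, which plays no part in the proofs, is Witt's transitive extension of permutation groups \cite{W}.

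Section 2 fixes conventions. Section 3 records the graphs of $AH+1$ and the fusion rules that follow from them. Section 4 constructs $AH+2$ and computes its graphs. Section 5 contains two complements, which are not needed for existence: $AH+2$ is self-dual, and the Q-system for $AH+1$ follows from $AH$ by the same method.

\section{Preliminaries}

\subsection{Bimodules and Q-systems}

We work with finite-index bimodules over II$_1$ factors. Relative tensor products are written by juxtaposition, $d(\xi)$ is the dimension of $\xi$, and $(\xi,\xi')=\dim\Hom(\xi,\xi')$. Equations between bimodules are up to isomorphism. Dimensions of objects in a fusion category are algebraic integers.

A Q-system is an algebra object whose unit is a multiple of an isometry and whose multiplication is a multiple of a coisometry. We use the following theorem of Longo \cite{L}, in the form given by \cite{LR,M}. If a $P$--$P$ bimodule $\gamma$ with $(1,\gamma)=1$ admits a Q-system, then there is an irreducible subfactor $N\subset P$ of index $d(\gamma)$ whose fundamental $P$--$N$ bimodule $\iota$ satisfies $\iota\ib=\gamma$.

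\subsection{Diagrams and rotation}

Diagrams have their inputs at the top, and cups and caps are the standard solutions of the conjugate equations \cite{LR}. The trace is normalized by $\tr(1_\xi)=d(\xi)$, and intertwiner spaces carry the inner product $\langle x,y\rangle=\tr(y^*x)$. Bending a strand from input to output, or back, preserves this inner product.

Let $\sigma$ be a real (that is, symmetrically self-dual) simple object of dimension $n$. Suppose that $\sigma^2$ is multiplicity free with self-dual summands. Then $\End(\sigma^2)$ is spanned by the projections $p_\xi$ onto the summands. Write $E=np_1$ for the cup-cap diagram and $F$ for rotation by a right angle. The map $F$ is unitary, it exchanges $1$ and $E$, and $F(x)^*=F^{-1}(x^*)$. The half turn $F^2$ takes $p_\xi$ to $p_{\bar\xi}=p_\xi$. Thus $F$ is a unitary involution which commutes with taking adjoints.

\section{$AH+1$}

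\subsection{The graphs}

Throughout, $k=\frac{3+\sqrt{17}}{2}$. All the arithmetic below follows from $k^2=3k+2$. In particular,
\[
(k-1)^2=k+3,\qquad (k-1)(k+1)=3k+1,\qquad
\frac{2k+1}{k+1}=\frac{k+1}{k-1}=\frac k2 .
\]

\begin{theorem}[\cite{AG}]\label{input}
There is a hyperfinite subfactor $P\subset M$ of index $k+2$, with fundamental $M$--$P$ bimodule $\kappa$, whose two graphs are as follows. Each row gives an odd vertex $z$ and its neighbours among the simple $M$--$M$ and $P$--$P$ bimodules.
\[
\begin{array}{c|c|c|c}
z & d(z)/d(\kappa) & z\kb & \kb z\\ \hline
\kappa & 1 & 1+\rho & 1+\phi\\
\lambda & k & \rho+\eta+\pi & \phi+\psi+\nu\\
\chi & k+1 & \pi+\tilde\pi+\rho_1+\rho_2 & \sigma+\mu+\nu\\
\tilde\lambda & k & \tilde\rho+\eta+\tilde\pi & \mu+\nu\\
\tilde\kappa & 1 & \alpha+\tilde\rho & \sigma
\end{array}
\]
\end{theorem}

The dimensions of the even vertices are the Perron-Frobenius weights:
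\[
\begin{array}{c|cccc|ccccc}
\xi&\alpha&\rho,\tilde\rho,\rho_1,\rho_2&\eta&\pi,\tilde\pi&\psi&\phi&\sigma&\mu&\nu\\ \hline
d(\xi)&1&k+1&2k&2k+1&k&k+1&k+2&2k+1&3k+1
\end{array}
\]
The six simple $P$--$P$ bimodules have distinct dimensions, so each is self-dual.

\subsection{Fusion rules}

\begin{lemma}\label{fusion}
We have $\alpha^2=1$, $\sigma=\kb\alpha\kappa$, $\alpha\rho\alpha\kappa=\chi$ and $\bar\pi=\pi=\alpha\pi\alpha$. Moreover
\begin{gather*}
\sigma^2=1+\phi+\sigma+\mu+\nu,\qquad \sigma\phi=\sigma+\mu+\nu,\qquad \sigma\psi=\mu+\nu,\\
\sigma\mu=\phi+\psi+\sigma+\mu+2\nu,\qquad \sigma\nu=\phi+\psi+\sigma+2\mu+3\nu .
\end{gather*}
\end{lemma}

\begin{proof}
The invertible $M$--$M$ bimodules in the graph are $1$ and $\alpha$, so $\alpha^2=1$. Left multiplication by $\alpha$ is a graph automorphism taking $1$ to $\alpha$. It therefore exchanges $\kappa,\rho,\lambda,\pi$ with $\tilde\kappa,\tilde\rho,\tilde\lambda,\tilde\pi$ and fixes $\chi$. In particular $\sigma=\kb\tilde\kappa=\kb\alpha\kappa$.

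By Frobenius reciprocity, the last column of the table gives
\begin{gather}
\kappa\phi=\kappa+\lambda,\qquad \kappa\psi=\lambda,\qquad \kappa\nu=\lambda+\tilde\lambda+\chi,\notag\\
\kappa\sigma=\tilde\kappa+\chi,\qquad \kappa\mu=\tilde\lambda+\chi. \label{kap}
\end{gather}
Multiplying on the left by $\kb\alpha$ gives the five products. Since also $\kappa\sigma=(1+\rho)\alpha\kappa$, we get $\rho\alpha\kappa=\chi$, and hence $\alpha\rho\alpha\kappa=\chi$.

Finally, $\pi$ and $\tilde\pi$ are the only simple $M$--$M$ bimodules of their dimension, and only $\pi$ lies in $(\kappa\kb)^2$. So both are self-dual, and $\pi\alpha=\overline{\alpha\pi}=\alpha\pi$.
\end{proof}

\begin{lemma}\label{real}
The objects $\alpha$ and $\sigma$ are real, and $e=p_1+p_\phi\in\End(\sigma^2)$ satisfies $F(e)=e$.
\end{lemma}

\begin{proof}
Choose a unitary $u:\alpha\chi\to\chi$. As $\chi$ is simple, $u(1\otimes u)=c\otimes1_\chi$ for a unitary $c:\alpha^2\to1$. Computing $u(1\otimes u)(1\otimes1\otimes u)$ in two ways gives $c\otimes1_\alpha=1_\alpha\otimes c$. So $\alpha$ is real, with cap $c$. Nesting the caps of $\kappa$ and $\alpha$ shows that $\sigma$ is real.

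In $\sigma^2=\kb\alpha(\kappa\kb)\alpha\kappa$, project the middle factor $\kappa\kb$ onto $1$. The range is $\kb\kappa=1+\phi$, so this projection is $e$. Up to a scalar, its diagram consists of four $\kappa$-arcs, one between each pair of cyclically adjacent $\sigma$-strands, together with two vertical $\alpha$-strings. Rotation permutes the arcs and replaces the two $\alpha$-strings by $c^*c=1_{\alpha^2}$.
\end{proof}

\section{$AH+2$}

\subsection{A criterion for Q-systems}

\begin{proposition}\label{crit}
Let $\sigma$ be a real simple object of dimension $n>3$ in a unitary fusion category. Suppose that $\sigma^2$ is multiplicity free with self-dual summands, among them $\sigma$ and an object $\phi$ of dimension $n-1$. Suppose also that $e=p_1+p_\phi$ is fixed by $F$. Put
\begin{gather*}
V=\{x\in\End(\sigma^2): ex=0,\ \tr x=0\},\\
J=(n-1)p_\sigma+e-1,\qquad K=F(J).
\end{gather*}
\begin{enumerate}
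\item $V$ is the orthogonal complement of $\{1,E,e\}$. It is $F$-invariant and contains $J$ and $K$.
\item $\tr(K^3)=\tr(K^2J)$. In particular, $K\neq-J$.
\item If $K=J$, then $1+\sigma$ admits a Q-system.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The elements $1,E,e$ have the same span as $1,p_1,p_\phi$, and $F$ permutes them. We have $J=(n-2)p_\sigma-q$, where $q=1-e-p_\sigma$ is a projection of trace $n(n-2)$. So $J\in V$, and therefore $K\in V$.

(2) Choose $Y\in\Hom(\sigma,\sigma^2)$ with $Y^*Y=n-1$. Draw it as a trivalent vertex with a dot between its two outputs. Since $\Hom(1,\sigma^3)$ is one-dimensional, moving the dot one step clockwise multiplies the vertex by a cube root of unity $\omega$. For the same reason, we may multiply $Y$ by a phase so that $Y^*$ is the half turn of $Y$. Put
\[
I=YY^*=J+1-e,\qquad H=F(I)=K+E-e .
\]
In pictures,
\[
I=\begin{tikzpicture}[scale=.6,baseline=-.5ex]
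\draw (-.6,1)--(0,.4)--(.6,1) (0,.4)--(0,-.4) (-.6,-1)--(0,-.4)--(.6,-1);
\dt{0}{.8}\dt{0}{-.8}
\end{tikzpicture},\quad
H=\begin{tikzpicture}[scale=.6,baseline=-.5ex]
\draw (-1,.6)--(-.4,0)--(-1,-.6) (-.4,0)--(.4,0) (1,.6)--(.4,0)--(1,-.6);
\dt{.8}{0}\dt{-.8}{0}
\end{tikzpicture},\quad
H^2=\begin{tikzpicture}[scale=.6,baseline=-.5ex]
\sq\dt{.75}{.4}\dt{.75}{-.4}\dt{-.75}{.4}\dt{-.75}{-.4}
\end{tikzpicture},\quad
F(H^2)=\begin{tikzpicture}[scale=.6,baseline=-.5ex]
\sq\dt{.4}{.75}\dt{-.4}{.75}\dt{.4}{-.75}\dt{-.4}{-.75}
\end{tikzpicture}.
\]
To pass from the first square to the second, two dots move one step clockwise and two move one step counterclockwise. Hence $F(H^2)=H^2$, and so $\langle H^2,J\rangle=\langle H^2,K\rangle$. Now $J$ and $K$ are self-adjoint and supported under $1-e$, while $E-e$ is supported under $e$. The last equation therefore reads $\tr(K^2J)=\tr(K^3)$. If $K=-J$, it gives $\tr(J^3)=0$, whereas
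\[
\tr(J^3)=n(n-2)^3-n(n-2)=n(n-1)(n-2)(n-3)\neq0 .
\]

(3) If $K=J$, then
\begin{equation}\label{IH}
E+I=1+H .
\end{equation}
Composing with $Y$ gives $HY=(n-2)Y$. Up to a power of $\omega$, the diagram $HY$ is the triangle with all three dots inside, which is invariant under rotation. So $Y$ is invariant under rotation, and we may forget the dots.

Define a multiplication $m$ on $1+\sigma$ by letting the summand $1$ be the unit and using $\mathrm{cap}\oplus Y^*:\sigma^2\to1+\sigma$. Associativity only has to be checked on $\sigma^3$. Its component $\sigma^3\to1$ is the rotation invariance of $Y$. Its component $\sigma^3\to\sigma$ is
\[
\mathrm{cap}\otimes1+Y^*(Y^*\otimes1)=1\otimes\mathrm{cap}+Y^*(1\otimes Y^*),
\]
which becomes (\ref{IH}) when the third input is bent down. Finally, $mm^*$ equals $1+n$ on the summand $1$ and $2+(n-1)$ on the summand $\sigma$. So $m$ is a multiple of a coisometry.
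\end{proof}

\subsection{An eigenvector for the rotation}

We return to $\sigma=\kb\alpha\kappa$ in $AH+1$. By Lemmas \ref{fusion} and \ref{real}, the hypotheses of Proposition \ref{crit} hold with $n=k+2$. The space $V$ is the plane of traceless combinations of $p_\sigma,p_\mu,p_\nu$, and
\[
J=kp_\sigma-p_\mu-p_\nu .
\]

\begin{lemma}\label{eigen}
The element $w=p_\sigma-p_\mu+\frac{1}{k+1}p_\nu$ lies in $V$, and $\|w\|^2=4k$ and $F(w)=\pm w$.
\end{lemma}

\begin{proof}
Write $\sigma^2=\kb\zeta\kappa$, where $\zeta=\alpha\kappa\kb\alpha=1+\zeta_0$ and $\zeta_0=\alpha\rho\alpha$. For $x\in\End(\kb\zeta\kappa)$, define
\[
x^+\in\Hom(\zeta\kappa\kb,\kappa\kb\zeta),\qquad x^-\in\Hom(\kappa\kb\zeta,\zeta\kappa\kb)
\]
as follows. For $x^+$, bend the leftmost input down and the rightmost output up. For $x^-$, bend the rightmost input down and the leftmost output up. The maps $x\mapsto x^\pm$ are unitary, and $(x^+)^*=(x^*)^-$.

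The object $\zeta\kappa\kb=(\kappa+\chi)\kb$ contains $\pi$ exactly once, and so does its conjugate $\kappa\kb\zeta$. Thus
\[
L=\{x: x^+\text{ factors through }\pi\}
\]
is a line. The orthogonal projection $\Pi$ onto $L$ replaces $x^+$ by its $\pi$-isotypic part. The line $L^*$ of adjoints consists of those $x$ for which $x^-$ factors through $\pi$.

\medskip
\emph{Step 1: $F(L)=L^*$.} Number the twelve strands of $x$ clockwise, so that the inputs are $1,\dots,6$. The inputs of $x^+$ are $2,\dots,7$, those of $F(x)$ are $4,\dots,9$, and those of $F(x)^-$ are $3,\dots,8$. So $F(x)^-$ is obtained from $x^+$ by bending strands $2$ and $8$, both of which are labelled $\alpha$. That is, $F(x)^-=1_\alpha\otimes x^+\otimes1_\alpha$ under the identification $\alpha^2=1$. If $x^+$ factors through $\pi$, this factors through $\alpha\pi\alpha=\pi$.

\medskip
\emph{Step 2: $L\subset V$.} The maps $1^+$ and $e^+$ factor through $\zeta$, and $E^+$ factors through $\kappa\kb$. Neither object contains $\pi$, so $L$ is orthogonal to $1$, $e$ and $E$.

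\medskip
\emph{Step 3: $\|\Pi p_\xi\|^2=d(\xi)^2/(4k)$ for $\xi=\sigma,\mu$.} The range of $1-e$ is $\kb\zeta_0\kappa$, so $p_\xi=ss^*$ for an isometry $s:\xi\to\kb\zeta_0\kappa$. Bending one strand of $s^*$ and one strand of $s$ gives maps $a:\zeta_0\kappa\to\kappa\xi$ and $b:\xi\kb\to\kb\zeta_0$ with
\[
p_\xi^+=(1_\kappa\otimes b)(a\otimes1_{\kb}).
\]
Here $\zeta_0\kappa=\chi$ and $\kb\zeta_0=\bar\chi$ are simple, and $\|a\|^2=\|b\|^2=d(\xi)$. So $a^*a$ and $bb^*$ are both the scalar $d(\xi)/d(\chi)$. Hence $p_\xi^+$ is $d(\xi)/d(\chi)$ times an isometry followed by a coisometry,
\[
\chi\kb\longrightarrow\kappa\xi\kb\longrightarrow\kappa\bar\chi .
\]
By (\ref{kap}) and the table in Theorem \ref{input}, each of these three objects contains $\pi$ exactly once. Both arrows are therefore unitary on the $\pi$-isotypic parts, and $\|\Pi p_\xi\|^2=d(\pi)d(\xi)^2/d(\chi)^2$. It remains to note that
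\[
\frac{d(\chi)^2}{d(\pi)}=\frac{(k+1)^2(k+2)}{2k+1}=4k .
\]

\emph{Step 4: $L$ is spanned by $w$.} By Step 2 there is a vector $v=v_\sigma p_\sigma+v_\mu p_\mu+v_\nu p_\nu$ in $L$ with $\|v\|^2=4k$. For $\xi=\sigma,\mu$, Step 3 gives
\[
d(\xi)|v_\xi|=|\langle v,p_\xi\rangle|=\|v\|\,\|\Pi p_\xi\|=d(\xi).
\]
So $|v_\sigma|=|v_\mu|=1$, and we may take $v_\sigma=1$. The conditions $\|v\|^2=4k$ and $\tr v=0$ become
\[
(3k+1)|v_\nu|^2=k-3,\qquad (k+2)+(2k+1)v_\mu=-(3k+1)v_\nu .
\]
Consequently
\[
|(k+2)+(2k+1)v_\mu|^2=(3k+1)(k-3)=(k-1)^2 .
\]
Since $k-1=(2k+1)-(k+2)$, this is the case of equality in the triangle inequality. It forces $v_\mu=-1$, and then $v_\nu=\frac{k-1}{3k+1}=\frac1{k+1}$. Thus $v=w$.

\medskip
As $w$ is self-adjoint, $L^*=L$. By Step 1 the involution $F$ preserves $L$, so $F(w)=\pm w$.
\end{proof}

\subsection{The Q-system}

\begin{theorem}\label{qsys}
In the $P$--$P$ even part of $AH+1$, the object $1+\kb\alpha\kappa$ admits a Q-system.
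\end{theorem}

\begin{proof}
We have $\langle J,w\rangle=k(k+2)+(2k+1)-(k-1)=2k^2$ and $\|w\|^2=4k$. So the reflection of $J$ in the line through $w$ is
\[
S=kw-J=(1-k)\,p_\mu+\tfrac k2\,p_\nu .
\]
By Lemma \ref{eigen}, $F$ acts by a sign on $w$ and by a sign on its orthogonal complement in the plane $V$. Hence $K=F(J)$ is one of $\pm J$, $\pm S$. Proposition \ref{crit}(2) excludes $-J$.

Suppose that $K=\pm S$. Since $J=-1$ on the support of $S$, we have $\tr(K^2J)=-\tr(S^2)$. The two nonzero eigenvalues of $S$ add up to $1-\frac k2$, so $S^3-(1-\frac k2)S^2$ is a multiple of $S$, which is traceless. Thus $\tr(K^3)=\pm(1-\frac k2)\tr(S^2)$. Proposition \ref{crit}(2) now gives $|1-\frac k2|=1$, which is false because $0<k<4$.

Therefore $K=J$, and Proposition \ref{crit}(3) applies.
\end{proof}

\subsection{The graphs of $AH+2$}

\begin{theorem}\label{main}
There is an irreducible subfactor of index $\frac{9+\sqrt{17}}{2}$ which has the following graph as both its principal graph and its dual graph. In particular, it is $3$-supertransitive.
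\[
\begin{tikzpicture}[xscale=1.4,yscale=.9]
\node (a) at (0,0) {$1$};
\node (i) at (1,0) {$\iota$};
\node (s) at (2,0) {$\sigma$};
\node (i1) at (3,0) {$\iota_1$};
\node (f) at (4,1.2) {$\phi$};
\node (m) at (4,0) {$\mu$};
\node (n) at (4,-1.2) {$\nu$};
\node (i2) at (5,0) {$\iota_2$};
\node (i3) at (5,-1.2) {$\iota_3$};
\node (i4) at (5,-2.1) {$\iota_4$};
\node (p) at (6,0) {$\psi$};
\draw (a)--(i)--(s)--(i1)--(m)--(i2)--(p);
\draw (f)--(i1)--(n)--(i2);
\draw (i3)--(n)--(i4);
\end{tikzpicture}
\]
\end{theorem}

\begin{proof}
Theorem \ref{qsys} gives an irreducible subfactor $N\subset P$ of index $k+3=\frac{9+\sqrt{17}}{2}$, with $\iota\ib=1+\sigma$ and $d(\iota)=k-1$.

For $P$--$P$ bimodules $\xi,\xi'$ we have $(\xi\iota,\xi'\iota)=(\xi,\xi')+(\xi\sigma,\xi')$. Also $\xi\sigma=\sigma\xi$, since all these objects are self-dual. Lemma \ref{fusion} then shows that $\iota$, $\iota_1=\phi\iota$ and $\iota_2=\psi\iota$ are distinct simple bimodules, and that
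\[
\sigma\iota=\iota+\iota_1,\qquad \mu\iota=\iota_1+\iota_2,\qquad \nu\iota=\iota_1+\iota_2+\iota_3+\iota_4
\]
for two further distinct simple bimodules $\iota_3,\iota_4$. This is the graph shown. We have $d(\iota_1)=3k+1$ and $d(\iota_2)=2k+2$. From $\iota_3\ib=\iota_4\ib=\nu$ we get $d(\iota_3)=d(\iota_4)=k+1$.

For the other graph we use $(\ib z,\ib z')=(z,z')+(\sigma z,z')$, where $z,z'$ are odd vertices. Lemma \ref{fusion} gives
\[
\sigma\iota_1=\iota+3\iota_1+2\iota_2+\iota_3+\iota_4,\qquad
\sigma\iota_2=2\iota_1+2\iota_2+\iota_3+\iota_4 .
\]
By Frobenius reciprocity and a dimension count, $\sigma\iota_3$ is either $\iota_1+\iota_2+\iota_3$ or $\iota_1+\iota_2+\iota_4$. In the first case $\ib\iota_3$ has two distinct summands and is disjoint from $\ib\iota_4$. For either summand $\theta$, the product $\iota\theta$ contains $\iota_3$ once and does not contain $\iota_4$. Then $d(\theta)=d(\iota\theta)/(k-1)$ lies in $\frac k2+\mathbb Z[k]$. This is impossible, because $\frac k2$ has minimal polynomial $2t^2-3t-1$ and so is not an algebraic integer.

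Thus $\sigma\iota_3=\iota_1+\iota_2+\iota_4$, and likewise $\sigma\iota_4=\iota_1+\iota_2+\iota_3$. In the order $\iota,\iota_1,\dots,\iota_4$, the numbers $(\ib z,\ib z')$ are
\[
\begin{pmatrix}
2&1&0&0&0\\ 1&4&2&1&1\\ 0&2&3&1&1\\ 0&1&1&1&1\\ 0&1&1&1&1
\end{pmatrix}.
\]
So $\ib\iota=1+\sigma'$ and $\ib\iota_3=\ib\iota_4=\nu'$, with $\sigma'$ and $\nu'$ simple. The object $\ib\iota_1$ contains $\sigma'$ and $\nu'$ once each, and hence has two more distinct summands. The object $\ib\iota_2$ has three distinct summands: $\nu'$, one other summand of $\ib\iota_1$ different from $\sigma'$, and a new one. Therefore
\[
\ib\iota_1=\sigma'+\phi'+\mu'+\nu',\qquad \ib\iota_2=\psi'+\mu'+\nu',
\]
with $1,\sigma',\phi',\mu',\nu',\psi'$ distinct and simple. This is the same graph.
\end{proof}

\section{Two complements}

Let $\mathcal{AH}_1$ be the even part of $AH$ that has six simple objects; the other even part has nine. By the construction in \cite{AG}, $\mathcal{AH}_1$ is also the $P$--$P$ even part in Theorem \ref{input}. The subfactor $AH$ corresponds to $1+\psi$, and $\psi^2=1+\psi+\mu$.

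\subsection{Self-duality}

Here we use two more published results.
\begin{enumerate}
\item[(a)] If $\xi$ is a self-dual simple object in a unitary fusion category, and $\xi^2=1+\xi+\xi_1$ with $\xi_1$ simple and not invertible, then $1+\xi$ admits a Q-system \cite[Theorem 3.4]{GS}.
\item[(b)] The only finite depth standard invariants of index $\frac{5+\sqrt{17}}{2}$ are those of $AH$ and its dual \cite{H,AH}; see \cite{JMS}.
\end{enumerate}

\begin{corollary}
The standard invariant of the subfactor in Theorem \ref{main} is isomorphic to its dual.
\end{corollary}

\begin{proof}
The two graphs show that $\iota\xi'=\xi\iota$ for each of the six simple objects $\xi$. In particular the $\xi'$ have distinct dimensions and are self-dual. From $\kb\kappa\psi=\kb\lambda$ we get $\phi\psi=\phi+\nu$. So $\iota\phi'\psi'=2\iota_1+\iota_2+\iota_3+\iota_4$, which forces $\phi'\psi'=\phi'+\nu'$. By Frobenius reciprocity, $\psi'^2$ does not contain $\phi'$. Since $\iota\psi'^2=\psi^2\iota=\iota+\iota_1+2\iota_2$, it follows that $\psi'^2=1+\psi'+\mu'$.

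By (a) and (b), $\psi'$ generates an even part of $AH$. The $N$--$N$ even part has only six simple objects, so it is equivalent to $\mathcal{AH}_1$. Comparing dimensions, the equivalence takes $\sigma'$ to $\sigma$.

It remains to see that the Q-system on $1+\sigma$ is unique. After rescaling $\sigma$, the multiplication on $\sigma^2$ is $\mathrm{cap}\oplus tY^*$ for some scalar $t$. Associativity says that $E+t^2I=1+t^2H$, so $t=\pm1$ by (\ref{IH}). The automorphism $-1$ of $\sigma$ changes the sign of $t$. Hence the Q-systems $\ib\iota$ and $\iota\ib$ correspond under the equivalence.
\end{proof}

\subsection{The Q-system for $AH+1$}

The Q-system behind Theorem \ref{input} was found in \cite{AG} by evaluating diagrams with the gauge data of \cite{AH}. Proposition \ref{crit} gives it directly.

\begin{corollary}[{\cite[Theorem 4.5]{AG}}]
The object $1+\phi$ of $\mathcal{AH}_1$ admits a Q-system.
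\end{corollary}

\begin{proof}
Let $\kappa_0,\rho_0,\alpha_0$ be the bimodules of $AH$ analogous to $\kappa,\rho,\alpha$. By \cite{AH}, the bimodule $\chi_0=\rho_0\alpha_0\kappa_0$ is simple and $\alpha_0\chi_0=\chi_0$. The graphs of $AH$ give $\kb_0\kappa_0=1+\psi$, $\kb_0\alpha_0\kappa_0=\phi$ and $\kb_0\chi_0=\phi+\nu$. Hence $\phi^2=1+\psi+\phi+\nu$. The proof of Lemma \ref{real} applies unchanged, so Proposition \ref{crit} applies with $(\phi,\psi)$ in place of $(\sigma,\phi)$. This time $V$ is a line, so $K=\pm J$. Part (2) of the proposition gives $K=J$, and part (3) gives the Q-system.
\end{proof}

So both Q-systems on the way from $AH$ to $AH+2$ are forced by fusion rules. From \cite{AG} we need only the computation of the graphs of $AH+1$.

\end{document}
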